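\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{table}{section}

\newcommand{\A}{\mathrm{A}} \newcommand{\Sy}{\mathrm{S}} \newcommand{\bbF}{\mathbb{F}} \newcommand{\bbA}{\mathbb{A}}
\newcommand{\Aut}{\mathrm{Aut}} \newcommand{\Out}{\mathrm{Out}} \newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\End}{\mathrm{End}} \newcommand{\Hom}{\mathrm{Hom}} \newcommand{\U}{\mathrm{U}}
\newcommand{\cA}{\mathcal{A}} \newcommand{\cE}{\mathcal{E}} \newcommand{\cL}{\mathcal{L}} \newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}} \newcommand{\cT}{\mathcal{T}} \newcommand{\cX}{\mathcal{X}} \newcommand{\cY}{\mathcal{Y}}
\renewcommand{\le}{\leqslant} \renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

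\begin{document}

\title[Factorizations and double cosets]{Factorizations and double cosets of finite permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The factorizations of almost simple groups have been classified. We treat the corresponding algorithmic question for arbitrary finite groups and any number of double cosets. If two subgroups of a permutation group of degree $n$ have $r$ double cosets, then these can be listed, and membership in them decided, deterministically in time polynomial in $n$ and $r$.
\end{abstract}

\maketitle

\section{Introduction}

For subgroups $H$ and $K$ of a finite group $G$, the sets $KgH$ with $g\in G$ are the \emph{double cosets} of $K$ and $H$. They correspond to the orbits of $H$ on the right cosets of $K$, and $G=HK$ is a \emph{factorization} exactly when there is only one of them. The factorizations of almost simple groups, which Wielandt~\cite{Wielandt} asked for in 1979, are now known. Liebeck, Praeger and Saxl~\cite{LPS} found the maximal ones, Li, Wang and Xia~\cite{LWX} treated the unitary groups, and Guralnick, Li, Wang and Xia~\cite{GLWX} completed the classification. For arbitrary groups, or arbitrarily many double cosets, no such list is in prospect. What one can ask for is an efficient way of finding them:

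\begin{problem}\label{Prb}
Given subgroups $H$ and $K$ of $G\le\Sy_n$, determine their double cosets in time polynomial in $n$ and the number of double cosets.
\end{problem}

This is the group-theoretic form of listing combinatorial objects up to isomorphism~\cite{Kerber}, and a well-known difficulty in computational group theory~\cite[Chapter~4]{HEO}. The standard method, Schmalz's ladder game~\cite{Schmalz}, is efficient when one has a suitable sequence of subgroups leading from $G$ to $K$, as for Young subgroups. It gives no polynomial bound in general.

Deciding whether two elements lie in the same double coset is already at least as hard as graph isomorphism~\cite{Hoffmann,Luks93}. It takes polynomial time if the nonabelian composition factors of $H$ are bounded~\cite{Luks82,Luks93}, and quasipolynomial time in general by Babai's theorem~\cite{Babai}. The recent bound for graphs in~\cite{GI} is still superpolynomial. For the complexity of counting double cosets, see~\cite{Counting}.

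Groups will be given by at most $n^2$ generators. The following theorem solves Problem~\ref{Prb}, with no restriction on the groups.

\begin{theorem}\label{ThmMain}
There are a constant $c$ and a deterministic algorithm with the following properties. Let $H$ and $K$ be subgroups of $G\le\Sy_n$, where $n\ge2$, with $r$ double cosets.
\begin{enumerate}[{\rm(a)}]
\item In time $(nr)^c$ the algorithm finds representatives $g_1,\dots,g_r$ of the double cosets and generators for each $H\cap K^{g_i}$.
\item Given $g\in G$, it finds in time $(nr)^c$ the index $i$ and elements $x\in K$ and $h\in H$ with $g=xg_ih$.
\end{enumerate}
\end{theorem}

One step of the proof is of independent interest.

\begin{theorem}\label{ThmAffine}
Let $H\le\Sy_n$ act by affine maps on $\bbF_p^m$ with $r$ orbits, where $p,m\le n$ and the maps induced by the generators are given. In deterministic time $(nr)^{O(1)}$ one can find orbit representatives and their stabilizers, and map any given point to its representative by an element of $H$.
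\end{theorem}

\begin{remark}
We add some comments on Theorem~\ref{ThmMain}.
\begin{enumerate}[{\rm(I)}]
\item Stopping the algorithm after $(nR)^c$ steps decides whether $r\le R$. The case $R=1$ recognizes factorizations.
\item Taking $K=H$ gives the subdegrees of any coset action in time polynomial in $n$ and the rank. Taking a diagonal subgroup of $G^t$ gives the orbits of $G$ on any product of $t$ coset spaces.
\item The dependence on $r$ in~(b) cannot be removed unless graph isomorphism is in~$\mathsf{P}$.
\item The proof depends on the classification of finite simple groups, but not on the tables of factorizations. The constant $c$ is large, and no practical efficiency is claimed.
\end{enumerate}
\end{remark}

Several ideas below come from earlier work. Lemma~\ref{LemRules} is the mechanism of the ladder game. The case division in Section~\ref{SecProof} is that of the O'Nan--Scott theorem, used for factorizations by Baumeister~\cite{Baumeister}, and Lemma~\ref{LemR} draws on the structure of twisted wreath products~\cite{Baddeley}. Algebras with involution were applied to isometry problems in~\cite{BW,IQ}.

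\section{Preliminaries}

The sets on which our groups act are usually exponentially large. Their points are encoded by short words, and images and equality are computable in polynomial time. Write $r(H,\Omega)$ for the number of orbits of $H$ on $\Omega$. A \emph{table} for $(H,\Omega)$ consists of orbit representatives, generators for their stabilizers, and a \emph{look-up} procedure. Given $\omega$, this returns the representative $\omega_0$ of its orbit and some $h\in H$ with $\omega_0^h=\omega$.

From now on, \emph{polynomial} means bounded by a fixed polynomial in the degree $n$ and the number $r$ of orbits sought. If $|\Omega|$ is polynomial, the usual orbit algorithm gives a table, and we say that $\Omega$ is treated \emph{directly}. Since $r\ge|\Omega|/|H|$, this applies whenever $|H|\le|\Omega|^{1-\varepsilon}$ for a fixed $\varepsilon>0$.

An \emph{instance} is a triple $(G,H,K)$ with $H,K\le G$. A table for it is a table for $H$ on the right cosets of $K$. Inversion converts such a table into one for $(G,K,H)$. The \emph{size} of the instance is $\log|G:H|\cdot\log|G:K|$, with logarithms to base $2$.

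\begin{lemma}\label{LemRules}
Let $\pi\colon\Omega\to\Omega'$ be a surjective map of $H$-sets.
\begin{enumerate}[{\rm(a)}]
\item A table for $\Omega'$, with tables for $(H_{\omega'},\pi^{-1}(\omega'))$ as $\omega'$ runs over its representatives, gives a table for $\Omega$. These fibres have $r(H,\Omega)$ orbits in total.
\item If each fibre can be listed in polynomial time, a table for $\Omega$ gives one for $\Omega'$.
\item If $H_0\le H$ has polynomial index, then $r(H_0,\Omega)\le|H:H_0|\,r(H,\Omega)$, and a table for either of $H$ and $H_0$ gives one for the other.
\item A table for a transitive normal subgroup of $H$ gives one for $H$.
\end{enumerate}
A new look-up uses one old look-up, or in~{\rm(a)} one in $\Omega'$ and one in a fibre.
\end{lemma}

\begin{proof}
Part~(a) is clear. For~(b), look up every point in the fibre through each representative $\omega$. This shows which representatives have images in the same orbit, and gives elements that generate $H_{\pi(\omega)}$ together with $H_\omega$. For~(c), a table for $(H_0,\Omega)$ amounts to one for $H$ on the product of $\Omega$ with the coset space of $H_0$, so~(a) and~(b) apply. For~(d), multiply each generator of $H$ by an element of the normal subgroup so that it fixes the representative.
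\end{proof}

Let $H$ act on $\Omega=\Omega_1\times\dots\times\Omega_k$, permuting the factors, and let $\Gamma_i\subseteq\Omega_i$ be nonempty subsets permuted by $H$. Call an entry \emph{blank} if it lies in $\Gamma_i$. Let $\Omega^{(j)}$ be the set of points with at most $j$ nonblank entries, and let $\Omega^{(j)}_*$ be its quotient in which every blank entry is replaced by a symbol $*$.

\begin{lemma}\label{LemBlank}
A table for $(H,\Omega_*^{(j)})$ can be built from tables for pairs $(H_{\omega,i},\Omega_i)$ with $\omega_i=*$, which have at most $k\,r(H,\Omega^{(j)})$ orbits in total. A look-up uses at most $j$ look-ups in these.
\end{lemma}

\begin{proof}
Use induction on the number $e$ of nonblank entries. Let $\Lambda$ consist of the pairs $(\omega,i)$ where $\omega$ has $e-1$ nonblank entries and $\omega_i=*$. Let $\Lambda'$ consist of those where $\omega$ has $e$ nonblank entries and $\omega_i\ne*$. Then $\Lambda'$ maps onto $\Lambda$ with fibres $\Omega_i\setminus\Gamma_i$. So Lemma~\ref{LemRules}(a) gives tables for $\Lambda$ and $\Lambda'$, and Lemma~\ref{LemRules}(b) allows us to forget $i$.

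The orbits in all the tables used correspond to $H$-orbits on triples $(\omega,i,x)$ with $x\in\Omega_i$. These triples form an equivariant image of a subset of $\Omega^{(j)}\times\{1,\dots,k\}$.
\end{proof}

\begin{lemma}\label{LemSubsets}
A table for $H\le\Sy_m$ on $j$-subsets can be found in polynomial time.
\end{lemma}

\begin{proof}
We may assume $j\le m/2$. By~\cite{LW}, the number of orbits on $i$-subsets is nondecreasing for $i\le j$. Apply Lemma~\ref{LemBlank} to $\{0,1\}^m$ with $0$ blank.
\end{proof}

\begin{lemma}\label{LemWreath}
Let $H\le\Sym(\Omega)$ permute the factors of $\Omega=\Omega_1\times\dots\times\Omega_s$ transitively. Let $Z_i$ be the group induced on $\Omega_i$ by the stabilizer of this factor, and put $\widehat H=(Z_1\times\dots\times Z_s)H$. Then $r(Z_1,\Omega_1)\le r(H,\Omega)$. A table for $(H,\Omega)$ can be built from one for $(Z_1,\Omega_1)$ and tables for instances $(\widehat H,H,\widehat H_\omega)$ with $r(H,\Omega)$ orbits in total. A look-up uses $s$ look-ups in the former and one in the latter.
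\end{lemma}

\begin{proof}
The orbits of $\prod Z_i$ are strings of length $s$ whose letters are the orbits of $Z_1$. The group $\widehat H$ acts on them by permuting positions, with at most $r(H,\Omega)$ orbits. The constant strings give the inequality. Lemma~\ref{LemBlank}, with one letter blank, gives a table for the strings. Then Lemma~\ref{LemRules}(a) and~(d) give one for $(\widehat H,\Omega)$. Finally, each $\widehat H$-orbit is the coset space of some $\widehat H_\omega$.
\end{proof}

\begin{lemma}\label{LemTwin}
Let $D\le\Sym(\Delta)$ be transitive, with a known table and with normalizer $N$. Let $D^s\le E\le(N\times\Sy_\ell)\wr\Sy_s$ act on $\Omega=(\Delta^\ell)^s$, where $N$ acts diagonally on $\Delta^\ell$. Put $\kappa=\ell s$. A table for $(E,\Omega)$ can be built from tables for instances $(DF,F,(DF)_\delta)$, where $\delta\in\Delta$ and $F\le N$ is induced by a subgroup of $E$. These have size at most $\log|D|\cdot\log|\Delta|$ and at most $\kappa^2r(E,\Omega)$ orbits in total. A look-up uses at most $\kappa$ look-ups in them.
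\end{lemma}

\begin{proof}
Apply Lemma~\ref{LemBlank} to the $s$ factors, with the constant tuples blank. The fibres of $\Omega\to\Omega_*^{(s)}$ are handled by Lemma~\ref{LemRules}(d), since $D$ is transitive on constant tuples. We are left with pairs $(E',\Delta^\ell)$ with $D\le E'$, having at most $s\,r(E,\Omega)$ orbits in total.

By Lemma~\ref{LemRules}(b) we may replace $\Delta^\ell$ by the set of pairs $(\omega,\delta)$ such that $\delta$ is an entry of $\omega$. This multiplies the number of orbits by at most $\ell$. The new set maps onto $\Delta$, on which $D$ is transitive. With $\delta$ as the only blank value, the fibre over $\delta$ consists of the tuples with at most $\ell-1$ nonblank entries. Now apply Lemma~\ref{LemBlank} again.
\end{proof}

Both main algorithms are recursive, and the next lemma bounds their cost.

\begin{lemma}\label{LemCost}
Consider a recursive construction of tables in which all degrees are $n^{O(1)}$ and each problem has a size $w$. Suppose that either $w=0$ and the problem is trivial, or $1\le w\le n^{O(1)}$. Suppose that a problem of size $w$ with $r$ orbits is solved in polynomial time, counting look-ups as single steps, from subproblems in one of the following patterns.
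\begin{enumerate}[{\rm(A)}]
\item There are families of subproblems, of sizes at most $w_1,\dots,w_s$ respectively, with $w_j\le w-1/2$ and $\sum w_j\le w$. Each family has at most $r$ orbits in total, and a look-up uses one look-up in each family.
\item There are one or two families. For each there is $\kappa\ge2$ such that the sizes are at most $w/\sqrt\kappa$, there are at most $\kappa^5r$ orbits in total, and a look-up uses at most $\kappa$ look-ups in the family.
\end{enumerate}
Then both the construction and the look-ups take polynomial time.
\end{lemma}

\begin{proof}
Let the subproblems have sizes $v_i$ and $r_i$ orbits. In both patterns $\sum r_iv_i^{16}\le r(w^{16}-1)$, and the subproblems consulted by one look-up satisfy $\sum v_i^{16}\le w^{16}-1$. By induction, the nontrivial problems in the whole recursion have at most $rw^{16}$ orbits in total, and a look-up visits at most $w^{16}$ of them.
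\end{proof}

\section{Notation}

Throughout, $T$ is a nonabelian simple group and $\mu(T)$ is its least permutation degree. Thus $\mu(T)\le n$ if $T$ is a section of $\Sy_n$. If $T$ is classical, then $V_0=\bbF_q^d$ is its natural module. In particular $q$ is a square in the unitary case, and odd-dimensional orthogonal groups in characteristic $2$ count as symplectic. Call $T$ \emph{large} if it is alternating of degree at least $d_0$ or classical with $d\ge d_0$, where $d_0$ is a sufficiently large constant. We use the following known results.

\begin{enumerate}[(S1)]
\item $\Out(T)$ is solvable, $|\Out(T)|\le\log|T|$, and $3|\Out(T)|\le\min\{2\mu(T),|T|^{0.45}\}$. This can be read from the tables in~\cite[\S5.1, \S5.2]{KL}.
\item If $T$ is not large then $|T|\le\mu(T)^{O(1)}$. If $T$ is large and classical then $|V_0|\le\mu(T)^2$, and so $|T|\le\mu(T)^{O(\log\mu(T))}$. A faithful transitive action of $T^u$ has degree at least $\mu(T)^u$. See~\cite[\S5.2]{KL}.
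\item Let $S$ be quasisimple with central quotient $T$, and let $U$ be a nontrivial irreducible $\bbF_pS$-module. Then $\mu(T)\le|U|$. Suppose that $T$ is large and $|U|\le|S|^5$. If $T$ is alternating, then $U$ is the fully deleted permutation module. If $T$ is classical, then $p$ divides $q$, and $U$ is either \emph{natural}, that is $V_0^\sigma$, or \emph{quadratic}, that is a non-natural composition factor of $V_0^\sigma\otimes V_0^\tau$, for automorphisms $\sigma,\tau$. A quadratic module has order $q^{d^2+O(d)}$ or $q^{d^2/2+O(d)}$. In the second case it is, up to an automorphism, a section of the space of alternating, quadratic or Hermitian forms on $V_0$. See~\cite[\S5.3, \S5.4]{KL} and~\cite{James,Liebeck,Lubeck}.
\item A primitive group of degree $m$ not containing $\A_m$ has order less than $4^m$~\cite{PS} and less than $50m^{\sqrt m}$~\cite{Maroti}. If it is solvable, its order is at most $m^4$~\cite{Palfy}.
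\item If $L\le\GL(V)$ is irreducible and $H^1(L,V)\ne0$, then $L$ has a unique minimal normal subgroup $S_1\times\dots\times S_t$, with the $S_i$ nonabelian simple. Moreover $V=\bigoplus[V,S_i]$, and $C_L(S_i)$ acts trivially on $[V,S_i]$. See~\cite[Theorem~3]{AS}.
\item If $T$ is large and classical, and the semilinear part of $Y\le\Aut(T)$ is irreducible on $V_0$, then $|TY:Y|$ is either at most $|V_0|^{O(1)}$ or at least $|V_0|^{d/10}$. See~\cite[\S5]{Liebeck}.
\end{enumerate}

The following can be done in deterministic polynomial time.

\begin{enumerate}[(C1)]
\item In quotients of permutation groups one can compute orders, cores, socles, minimal normal subgroups, centralizers of normal subgroups and intersections with normal subgroups. One can factorize elements of $KN$ when $N$ is normal, and compute kernels and preimages under permutation or matrix representations~\cite{KantorLuks,LM}. So we may freely replace a group by the group it induces.
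\item For algebras and modules over $\bbF_p$ with $p\le n$, one can compute radicals, simple components, unit groups and submodules~\cite{Ronyai}. One can also decide whether a module is cyclic and find a generator~\cite{CIK}.
\item If $T\le\Sy_n$ has order greater than a suitable fixed power of $n$, then $T$ is large and its natural set or module can be constructed~\cite{Kantor}.
\end{enumerate}

Groups $T$ of polynomial order are handled by listing their elements, so natural actions are available whenever we need them. Using the action of $\Aut(T)$ on its smallest nontrivial class in $T$, we can represent $\Aut(T^k)$ faithfully on $k\mu(T)^{O(1)}$ points.

\section{Affine actions}

In this section we prove Theorem~\ref{ThmAffine}. Linear and affine groups are images of permutation groups of degree $n$, and $\bbA$ is an affine space over $\bbF_p$ with translation space $V$.

\begin{lemma}\label{LemPrim}
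Let $L\le\GL(V)$ be irreducible. In polynomial time we find either a system of imprimitivity, or a cyclic normal subgroup $Z_0$, a field $F$, an integer $\nu$ with $|F|^\nu\le|V|$, and an $L$-invariant set of at most $\log\nu$ components $S_1,S_2,\dots$ with $C_V(S_i)=0$, such that the following hold, with missing components taken as trivial.
\begin{enumerate}[{\rm(a)}]
\item $|L|\le|F|^{O(\nu^{3/4})}|S_1||S_2|$, and $|S_i|\le|V|$ for $i\ge2$.
\item If $\nu$ is bounded, then $|L:Z_0|\le n^{O(1)}$ and $Z_0$ spans a field.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $Z_0=1$. Put $C=C_L(Z_0)$, and let $B/Z_0$ be the socle of $C/Z_0$. If $V$ is not homogeneous for $B$, we have a system of imprimitivity. Otherwise $Z(B)$ is cyclic. If it is larger than $Z_0$, replace $Z_0$ by it and repeat.

At the end $Z(B)=Z_0$, and hence $C_C(B)=Z_0$. The group $B$ is a central product of components $S_1,\dots,S_t$ and a group $B_0$ of class at most $2$ with centre $Z_0$. Write $|B_0:Z_0|=e^2$. Let $F$ be the endomorphism field of an irreducible $B$-submodule, and let $\nu$ be the dimension of this submodule over $F$. It is a tensor product, so $\nu=ed_1\cdots d_t$ with $S_i\le\GL_{d_i}(F)$ and $d_1\ge\dots\ge d_t\ge2$. Hence $|S_2|\le|F|^\nu$, and $|S_i|\le|F|^{\nu^{2/3}}$ for $i\ge3$.

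Now $Z_0\le F^\times$ and $|L:C|\le\log|F|$. Also $C/Z_0$ embeds in the group of automorphisms of $B$ that are trivial on $Z_0$, which has order at most $e^{O(\log e)}\,t!\prod|\Aut(S_i)|$. With (S1) this gives~(a). If $\nu$ is bounded, so are $e$, $t$ and the ranks of the $S_i$, which gives~(b).
\end{proof}

The next lemma constructs the ladder on which the section rests.

\begin{lemma}\label{LemLadder}
Let $L=S\,C_L(S)$ act faithfully on $\bbA$, where $S$ is quasisimple with large central quotient. Suppose that $V$ is a semisimple $S$-module with $C_V(S)=0$ and $|V|\le|S|^5$. Then a table for $(L,\bbA)$ can be found in time polynomial in $n$ and $r(L,V)$.
\end{lemma}

\begin{proof}
By a \emph{natural subgroup} of $S$ we mean the alternating group on a subset, or the quasisimple classical group on a nondegenerate subspace that acts trivially on the perpendicular space. In the linear case we use a subspace and a complement. Choose natural subgroups $S=S_0>S_1>\dots>S_z$ whose degrees or dimensions drop by $2$ at each step, the last being $20$ or $21$. Put $S_{z+1}=1$ and $N_i=N_L(S_i)$. Then $N_i\cap N_{i+1}$ has index $n^{O(1)}$ in both $N_i$ and $N_{i+1}$.

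Each $S_i$ is generated by $S_{i+1}$ and two elements $g$ of a natural subgroup of bounded degree or dimension. Let $d$ denote the degree or dimension of $S$. By (S3), $|[U,g]|\le|U|^{O(1/d)}$ for every constituent $U$ of $V$. So $|[V,g]|\le|S|^{O(1/d)}\le n^{O(1)}$, and
\begin{equation}\label{EqnStep}
|[V,S_i]:[V,S_{i+1}]|\le n^{O(1)}.
\end{equation}

We claim that the conjugates of $S_i$ lying in any subgroup $J\le S$ form $n^{O(1)}$ classes under $J$. In the alternating case, two conjugates with overlapping supports are conjugate in the group they generate, so there are at most $d$ classes.

In the classical case, Zsigmondy's theorem gives an element $x\in S_i$, of primitive prime divisor order $\rho$, that is irreducible on its support $[V_0,x]$, and whose support has codimension at most $2$ in that of $S_i$. A Sylow $\rho$-subgroup of $S$ is a product of iterated wreath products, with at most $d$ cyclic base factors. An element of it that permutes the blocks nontrivially has larger support than $x$. So it contains at most $d$ conjugates of $\langle x\rangle$. By Sylow's theorem in $J$, the conjugates of $\langle x\rangle$ in $J$ form at most $d$ classes. Each lies in at most $|V_0|^{O(1)}$ conjugates of $S_i$, which proves the claim.

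An affine map has either no fixed point or as many as its linear part. Also, a group has equally many orbits on a finite module and on its dual. Hence
\[
r(N_i,\bbA/[V,S_i])\le r(N_i,V/[V,S_i])=r(N_i,C_{V^*}(S_i)).
\]
The right side counts $L$-orbits on pairs consisting of a vector $v\in V^*$ and a conjugate of $S_i$ that fixes $v$. By the claim with $J=S_v$, it is at most $n^{O(1)}r(L,V^*)=n^{O(1)}r(L,V)$.

Now $\bbA/[V,S_0]$ is a point. From a table for $(N_i,\bbA/[V,S_i])$ we pass to $N_i\cap N_{i+1}$, then to $\bbA/[V,S_{i+1}]$, and then to $N_{i+1}$. These steps use Lemma~\ref{LemRules}(c), (a) and~(c), the fibres being treated directly by~\eqref{EqnStep}. All numbers of orbits are polynomial, and the last table is the one required.
\end{proof}

\begin{lemma}\label{LemCount}
Let $S$ be a large quasisimple classical group, and let $V$ be a sum of quadratic modules with $|V|\le|S|^{1.1}$. Then $r(S,V)\le q^{O(d)}$.
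\end{lemma}

\begin{proof}
Let $\Phi$, $\Phi_1$ and $\Phi_2$ denote spaces of forms as in (S3). If $S$ is linear, then $V$ is a section of $V_0^\sigma\otimes V_0^\tau$ or of $\Phi_1\oplus\Phi_2$. Otherwise $V$ is a section of some $\Phi_1$, and $S$ has index $O(q)$ in the stabilizer of an element of some $\Phi_2$. So it suffices to count the orbits of $\GL(V_0)$ on $V_0^\sigma\otimes V_0^\tau$ and on $\Phi_1\oplus\Phi_2$.

For $g\in\GL(V_0)$ put $e(g)=|\End_g(V_0)|$. This number is unchanged by automorphisms, and $|C_{\GL(V_0)}(g)|\ge4^{-d}e(g)$. By rational canonical form, $\dim\Hom$ is a positive semidefinite form on finite $\bbF_q[x]$-modules. So $g$ fixes at most $e(g)$ elements of $V_0^\sigma\otimes V_0^\tau$, and at most $e(g)$ bilinear or sesquilinear forms.

Decompose $V_0$ into cyclic $g$-modules. An invariant element of $\Phi$ is determined by its restrictions to the summands and its values on unordered pairs of distinct summands. The restrictions allow at most $q^{2d}$ choices, and the values on pairs at most $e(g)^{1/2}$. Thus $g$ has at most $q^{4d}e(g)$ fixed points in either module. As $\GL(V_0)$ has at most $q^d$ conjugacy classes, the orbit-counting lemma completes the proof.
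\end{proof}

\begin{lemma}\label{LemAffAS}
Let an almost simple group $L$ act on $\bbA$, faithfully and irreducibly on $V$. Then a table for $(L,\bbA)$ can be found in polynomial time.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemRules}(c) we may replace $L$ by its socle $S$. The constituents of $V$ are then conjugate under $\Aut(S)$. If $S$ is not large, or if $|V|>|S|^{1.1}$, we treat $\bbA$ directly. So (S3) applies.

If the constituents are natural, they have polynomial order, and we apply Lemma~\ref{LemRules}(a) along a composition series. In the other cases, Lemma~\ref{LemLadder} applies once we know that $r(S,V)$ is polynomial. For quadratic constituents this is Lemma~\ref{LemCount}.

Finally let $S=\A_m$. Put $m'=m-1$ if $p$ divides $m$, and $m'=m$ otherwise. Each constituent is a direct summand of the permutation module for $\A_{m'}$, so $H^1(\A_{m'},V)=0$ by Shapiro's lemma. Thus $\A_{m'}$ fixes a point of $\bbA$, and $r(S,V)\le r(\A_{m'},\bbA)\le m\,r(S,\bbA)$.
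\end{proof}

\begin{proof}[Proof of Theorem~$\ref{ThmAffine}$]
We use Lemma~\ref{LemCost} with size $w=\log|\bbA|$. If $V$ has a proper nonzero submodule $W$, then Lemma~\ref{LemRules}(a) for $\bbA\to\bbA/W$ is a reduction of pattern~(A). So let $V$ be irreducible, and let $L$ be the group induced on $\bbA$. If $L$ contains a nontrivial translation, it contains all of them, and Lemma~\ref{LemRules}(d) applies. Hence we may assume that $L$ is faithful on $V$.

Suppose first that $L$ fixes a point, so that $\bbA=V$, and apply Lemma~\ref{LemPrim}. If we obtain a system of imprimitivity with $k$ summands, then Lemma~\ref{LemBlank} with $0$ blank is a reduction of pattern~(B). If $|L|\le|V|^{1/2}$, we treat $V$ directly. Otherwise, either $\nu$ is below a fixed bound, or some component $S$ satisfies $|V|\le|S|^5$.

In the second case, $S\,C_L(S)$ has polynomial index in $L$. We use Lemma~\ref{LemLadder} if $S/Z(S)$ is large, and treat $V$ directly if it is not.

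In the first case we replace $L$ by $Z_0$, which spans a field $F_0$. If $\dim_{F_0}V\ge2$, we treat $V$ directly. Otherwise the nonzero orbits are the cosets of $Z_0$ in $F_0^\times$, and they are distinguished by $x\mapsto x^{|Z_0|}$. We list them using a generating set of $F_0^\times$, which can be found in polynomial time~\cite{Shoup}. Look-ups are discrete logarithms in $Z_0$. These take polynomial time by~\cite{PH}, since the primes dividing $|Z_0|$ are at most $n$.

Now suppose that $L$ fixes no point, so that (S5) applies. Put $V_i=[V,S_i]$ and $\bbA_i=\bbA/\bigoplus_{j\ne i}V_j$, so that $\bbA=\prod\bbA_i$. The group $C_L(S_i)$ acts on $\bbA_i$ by translations commuting with $S_i$, hence trivially. So the group $Z_i$ induced on $\bbA_i$ is almost simple with socle $S_i$, and Lemma~\ref{LemAffAS} gives a table for it. By Lemma~\ref{LemWreath} it remains to treat the actions of groups $\widehat L_\omega$ on the cosets of $L$ in $\widehat L$.

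Take a normal series $(N_j)$ of $\widehat L$ from $\prod S_i$ to $\prod Z_i$ with elementary abelian factors. The cosets of $LN_{j-1}$ in $LN_j$ form an affine space for $LN_j$. So Lemma~\ref{LemRules}(a) reduces us to families of affine problems. By (S1) and (S3), their sizes add up to
\[
\log|\widehat L:L|\le t\log|\Out(S_1)|\le t\log(2|V_1|/3)\le w-1/2.
\]
This is pattern~(A).

Every group in the recursion has only simple sections of the original group. Each is a subgroup of that group or of some $\Aut(S_1^t)$ with $t\le w$. So all degrees are $n^{O(1)}$.
\end{proof}

\section{Almost simple groups}

Let $A$ be almost simple with socle $T$, and let $X$ and $Y$ be core-free subgroups with $XT=YT=A$. An \emph{enlargement} of $X$ is a proper subgroup of $T$ that is normalized by $X$ and properly contains $X\cap T$. We show that in polynomial time one can find a table for $(A,X,Y)$ or an enlargement of $X$ or $Y$. This is clear if $|T|$ is polynomial, so let $T$ be large.

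\begin{lemma}\label{LemAlt}
If $T=\A_m$, then a table or an enlargement can be found in polynomial time.
\end{lemma}

\begin{proof}
Computing orbits and blocks, we may assume that each of $X$ and $Y$ is primitive, or is the full stabilizer of a subset or of a uniform partition. If one is a subset stabilizer, use Lemma~\ref{LemSubsets}. Otherwise both have index at least $2^{m/2}$. If one of them is primitive, then by (S4) we may treat its action directly.

So let $X$ and $Y$ stabilize partitions into parts of sizes $u$ and $v$, with $u\le v$ and $m=vt$. Let $\Lambda_i$ be the set of families of $i$ disjoint $v$-subsets. Families in $\Lambda_i$ with a marked member map onto $\Lambda_{i-1}$, and the fibres are handled by Lemma~\ref{LemSubsets}. Thus Lemma~\ref{LemRules}(a) and~(b) give a table for $\Lambda_t$, provided that each $r(X,\Lambda_i)$ is polynomial.

Let $\pi$ be the partition function. If $v=2$, then $r\ge\pi(m/2)$, and counting unions of paths and cycles gives $r(X,\Lambda_i)\le2\pi(m)^2\le r^{O(1)}$. If $v\ge3$, then $r(X,\Lambda_i)\le2^tr$, so it suffices to prove that $r\ge2^t$ for large $t$.

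Now $r$ is at least the number of nonnegative integer matrices with $t$ columns, row sums $u$ and column sums $v$, up to row and column permutations. Adjoining the rows of $uI_t$ is injective on these classes and increases $v$ by $u$. So we may assume that $\max\{3,u\}\le v\le2u$. If $u\le12$, the number of classes is at least
\[
\frac{m!}{u!^{m/u}\,(m/u)!\,v!^t\,t!}\ge m^{(1/6-o(1))m}.
\]
If $u>12$, start from the intersection matrix of two partitions into intervals. It has an entry at least $4$ in every column, and at most two nonzero entries in every row. Subtract $4$ from one such entry in each column, and restore the sums by adding an arbitrary nonnegative matrix. There are at least $(4t)!/(4!\,8!)^t$ choices. A class contains at most $(2t)!\,t!$ matrices, so there are at least $t^{(1-o(1))t}$ classes.
\end{proof}

Let $\cX$ be a finite algebra with an involution $*$, and put $\U(\cX)=\{x\in\cX\mid x^*x=1\}$. A \emph{trace} is an element $x+x^*$. Call $\cX$ \emph{regular} if $1$ is a trace and every unipotent trace has the form $x^*x$. In odd characteristic this always holds, since a unipotent element is the square of one of its powers.

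\begin{lemma}\label{LemUnitary}
Let $\cT\subseteq\End_{\bbF_p}(W)$ be an algebra with involution, where $|W|\le n$, and let $\cX$ and $\cY$ be regular $*$-subalgebras. Suppose that we have generators for $\U(\cX)$ and $\U(\cY)$, and a conjugacy-invariant generating set for $\U(\cT)$ of size $n^{O(1)}$. Then a table for $(\U(\cT),\U(\cX),\U(\cY))$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Multiplying known representatives by the invariant generating set eventually reaches every double coset. So it suffices to find, for $u,u'\in\U(\cT)$, all $(x,y)\in\U(\cX)\times\U(\cY)$ with $xu=u'y$. Replace $\cY$ by $u\cY u^{-1}$ and put $g=u'u^{-1}$. We then need the unitary elements of $\cL=\cX\cap g\cY$.

This is a right module for $\cA=\cX\cap\cY$. If it contains an invertible element $x_0$, then $\cL=x_0\cA$, and its generators are exactly its invertible elements. So by (C2) we either find such an $x_0=gy_0$ or conclude that there is no solution. Put $e=x_0^*x_0=y_0^*y_0$. It remains to solve $a^*ea=1$ for $a\in\cA^\times$.

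Let $\cE$ be the space of elements of $\cA$ that are traces in both $\cX$ and $\cY$. It contains $1$ and $e$, and the permutation group $\cA^\times\le\Sym(W)$ acts linearly on it by $f\mapsto a^*fa$. Let $J$ be the radical of $\cA$. By the classification of forms over finite fields, the self-adjoint elements of $\cA/J$ lie in at most $3^{\dim W}\le n^2$ orbits. So Theorem~\ref{ThmAffine} gives a table for $\cE/(\cE\cap J)$. Either there is no solution, or we can move $e$ into the affine space $\cE_1=\cE\cap(1+J)$.

By Theorem~\ref{ThmAffine} again, it is enough to show that the stabilizer of $\cE_1$ has at most $r$ orbits on it. By regularity each $f\in\cE_1$ can be written as $x^*x=y^*y$ with $x\in\cX^\times$ and $y\in\cY^\times$, and then $xy^{-1}\in\U(\cT)$. Suppose that $f_1$ and $f_2$ give the same double coset, say $x_1y_1^{-1}=sx_2y_2^{-1}t$ with $s\in\U(\cX)$ and $t\in\U(\cY)$. Then
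\[
a:=x_2^{-1}s^{-1}x_1=y_2^{-1}ty_1
\]
lies in $\cA^\times$ and satisfies $a^*f_2a=f_1$. In particular it stabilizes $\cE_1$, as required.
\end{proof}

Now let $T$ be classical. Write $V=V_0$ and $W=V\oplus V^*$, regarded over $\bbF_p$. Let $\widehat T\le\GL(V)$ be the quasisimple matrix group. Let $\cT$ be its span in $\End(W)$, with the involution extending $g\mapsto g^{-1}$. Then $\U(\cT)$ is the full linear or isometry group, except that it is symplectic when $T$ is orthogonal in characteristic $2$. It is generated by its elements $g$ such that $g-1$ has rank at most $2$ on $V$, and these meet every coset of $\widehat T$. There are $|V|^{O(1)}$ of them.

Let $\widehat X$ be the full preimage of $X$ in the semilinear group acting on $W$, and let $X^\flat$ be its subgroup of index at most $2$ that preserves $V$. Call $X$ \emph{algebraic} if we can find a regular $*$-subalgebra $\cX\subseteq\cT$ and a subgroup $X_0\le\widehat T$ that has index $|V|^{O(1)}$ in both $\widehat X$ and $\U(\cX)$.

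\begin{lemma}\label{LemIrr}
If $X^\flat$ is irreducible on $V$ and $|X|>|V|^{\sqrt d}$, then $X$ is algebraic.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{LemPrim} repeatedly. We obtain a decomposition $V=V_1\oplus\dots\oplus V_t$, permuted transitively by $X^\flat$, such that the group $L$ induced on $V_1$ satisfies Lemma~\ref{LemPrim}(a). The $V_i$ are $\bbF_q$-subspaces, because for every scalar $\lambda$ and $v\in V_1$ both $\lambda v$ and $v+\lambda v$ lie in summands.

Since $|X^\flat|\le|L|^tt!$ and $t\le d$, we have $|L|\ge|V_1|^{\sqrt d/2}$. Also $|L|\le|V_1|^{d/t+1}$. Hence $t\le3\sqrt d$ and $t!\le|V|$. By Lemma~\ref{LemPrim}(a), $L$ has a normal component $S$ with $|L:S|\le|V_1|^{O(1)}$, and so $|S|\ge|V_1|^{\sqrt d/3}$. By (S2) and (S3), $S$ is classical and its constituents on $V_1$ are natural. The deleted permutation module is excluded because it would give $|S|\le|V_1|^{O(\log d)}$.

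The group $X^\flat\cap S^t$ has index $|V|^{O(1)}$ in $X^\flat$. Its projections are normal and noncentral, so they equal $S$. Its derived subgroup $X_0$ is therefore a product of diagonal copies of $S$ supported on disjoint sets of summands, and also has index $|V|^{O(1)}$. Over $\bbF_p$, each nontrivial constituent on $W$ of such a copy is isomorphic to its natural module or the dual.

Hence the span $\cX$ of $X_0$ is semisimple, and $\U(\cX)$ is a product of full linear or isometry groups in which $X_0$ has index $|V|^{O(1)}$. Suppose $p=2$. In each $*$-simple factor the involution swaps two simple ideals or is adjoint to an alternating or Hermitian form. So $1$ is a trace, and all invertible traces are congruent. Thus $\cX$ is regular.
\end{proof}

\begin{lemma}\label{LemClassical}
If $T$ is classical, then a table or an enlargement can be found in polynomial time.
\end{lemma}

\begin{proof}
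Suppose that $X^\flat$ is reducible. Choose a nonzero invariant subspace of $V$ or $V^*$ of least dimension $j\le d/2$, and let $U\le W$ be the sum of its images under $\widehat X$. If $T$ is not linear, we take $U\le V$, and $U$ is nondegenerate or totally isotropic. Either $T_U$ is an enlargement, or $X\cap T=T_U$. In the latter case we say that $X$ has \emph{width} $j$. Then $|A:X|\ge|V|^{j/4-O(1)}$.

Such an $X$ is algebraic: take $X_0=\widehat T_U$, and let $\cX$ consist of the $x\in\cT$ such that $x$ and $x^*$ preserve $U$. We check regularity for $p=2$. If $T$ is linear, then $\cX$ contains a central idempotent $\epsilon$ with $\epsilon+\epsilon^*=1$, and a trace $e$ equals $x^*x$ for $x=\epsilon e+\epsilon^*$. Otherwise a Witt decomposition adapted to $U$ shows that $1$ is a trace. An invertible trace then defines another nondegenerate alternating or Hermitian form, for which $U$ has the same type, and Witt's theorem gives the required $x$.

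We may now assume that each of $X$ and $Y$ is algebraic or has order at most $|V|^{\sqrt d}$.

Suppose that both are algebraic. Then $X_0\times Y_0$ has polynomially many orbits on $\widehat T$. Each coset of $\widehat T$ in $\U(\cT)$ has a representative $g$ whose centralizer has polynomial index. The group $X_0\times C_{Y_0}(g)$ acts equivalently on $\widehat T$ and $\widehat Tg$. Hence $X_0\times Y_0$ has polynomially many orbits on $\U(\cT)$, and Lemma~\ref{LemUnitary} takes polynomial time. We pass to $X_0\times Y_0$, restrict to $\widehat T$, and return to $(A,X,Y)$ by Lemma~\ref{LemRules}(b) and~(c).

Finally suppose that $|X|\le|V|^{\sqrt d}$. If $|A:Y|$ is at least $|X|^2$ or at most $|V|^{O(1)}$, we treat the action directly. Otherwise $|A:Y|<|V|^{2\sqrt d}$, and by (S6) $Y$ has width $j=O(\sqrt d)$. The pointwise stabilizer $Y_1$ of a basis of the corresponding subspace has index at most $q^{O(j^2)}\le|V|^{O(1)}$ in $\widehat Y$. So $\widehat X$ has polynomially many orbits on the cosets of $Y_1$. We find a table for them by Lemma~\ref{LemRules}(a), one basis vector at a time, and finish with Lemma~\ref{LemRules}(b).
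\end{proof}

\begin{lemma}\label{LemTwisted}
For any simple $T$ and $\tau\in\Aut(T)$, a table for the action $x\mapsto t^{-1}xt^\tau$ of $T$ on itself can be found in polynomial time.
\end{lemma}

\begin{proof}
We may assume that $T$ is large. For $\A_m$ this is conjugation on a coset in $\Sy_m$, which is described by cycle types. For classical $T$, the orbits are the double cosets in $T\times T$ of the diagonal and the graph of $\tau$. Now $\tau$ extends to a $*$-automorphism of $\cT$. So the diagonal and the graph of $\tau$ are regular subalgebras of $\cT\times\cT$, and the argument for two algebraic subgroups in Lemma~\ref{LemClassical} applies.
\end{proof}

\section{Proof of Theorem~\ref{ThmMain}}\label{SecProof}

Let $(G,H,K)$ be an instance with $H,K<G$. Put $a=\log|G:H|$ and $b=\log|G:K|$, so that the size is $w=ab$. We say that the instance \emph{splits} if we find a subgroup strictly between $G$ and one of $H$ and $K$. If $K<L<G$, then Lemma~\ref{LemRules}(a) reduces the instance to $(G,H,L)$ and a family of instances $(L,H^g\cap L,K)$. Their sizes are at most $a\log|G:L|$ and $a\log|L:K|$, so this is pattern~(A).

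A \emph{strip} in $T_1\times\dots\times T_k$ is a full diagonal subgroup of the product of some of the factors. Its \emph{length} is the number of these factors.

\begin{lemma}\label{LemTypes}
In polynomial time we can solve the instance, split it, or pass to a quotient with a normal subgroup $M=T_1\times\dots\times T_k$, where $T_i\cong T$, $C_G(M)=1$ and $G=HM=KM$. In the last case, either $H\cap M$ and $K\cap M$ are both products of $k/2$ strips of length $2$, permuted transitively by $H$ and $K$, or $G$ is transitive on the $T_i$ and each of $H$ and $K$ has one of the following types, stated for $H$.
\begin{enumerate}
\item[{\rm(P)}] $H\cap M=X_1\times\dots\times X_k$ with $X_i<T_i$, and every inner automorphism of $T_i$ induced by $N_H(T_i)$ is induced by $X_i$.
\item[{\rm(D)}] $H\cap M$ is a product of strips of length $\ell\ge2$, and the stabilizer in $G$ of the support of a strip is primitive on that support.
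\item[{\rm(R)}] $H\cap M=1$, the group $N_H(T_1)$ induces all inner automorphisms of $T_1$, and $G/M$ permutes the $T_i$ faithfully.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be the core of $H$, and suppose that $N\nleqslant K$. Either $KN$ splits the instance, or $KN=G$ and we apply (C1) and Lemma~\ref{LemRules}(d). By symmetry we may assume that the two cores are equal, and factor them out.

Take a minimal normal subgroup $M$. Unless the instance splits, $G=HM=KM$. If $M$ is abelian, then $H$ acts affinely on the cosets of $K$, and Theorem~\ref{ThmAffine} applies. So let $M$ be nonabelian.

If $C_G(M)\ne1$, take a minimal normal subgroup $M'$ inside it. As before, we may assume that $M'$ is nonabelian and supplements $H$ and $K$. Then $H\cap M$ is normal in $HM'=G$, so it is trivial, and likewise $H\cap M'=1$. Hence $H\cap MM'$ is the graph of an isomorphism, and so is $K\cap MM'$. Both $M$ and $M'$ are regular on the cosets of $H$, so $C_G(MM')=1$. This is the first alternative, with $MM'$ in place of $M$.

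Now let $C_G(M)=1$. Let $X\le\Aut(T_1)$ be the group induced by $N_H(T_1)$, and put $X_1=X\cap T_1$. If $X_1<T_1$, then $H$ normalizes the product of the conjugates of $X_1$, which contains $H\cap M$. So the instance splits or $H$ has type~(P).

If $X_1=T_1$, then $H\cap M$ is subdirect or trivial. In the first case it is a product of strips, of length $\ell\ge2$ since $H$ is core-free. If primitivity fails, cutting the strips along a block system splits the instance. In the second case, the kernel of $H$ on the set of factors embeds in $\Out(T)^k$. Its image in $X$ is a solvable normal subgroup, hence trivial. So the kernel centralizes $M$, and $H$ has type~(R).
\end{proof}

Identify the factors with $\{1,\dots,k\}$, and write $M_I=\prod_{i\in I}T_i$. Let $\cP$ and $\cQ$ be the partitions given by the strips of $H$ and $K$, with parts of sizes $\ell$ and $\ell'$. For types~(P) and~(R) we use singletons. Both partitions are $G$-invariant. The coset space of $K$ is $\Omega=\prod_{Q\in\cQ}\Delta_Q$, where $\Delta_Q$ is the coset space of $K\cap M_Q$ in $M_Q$.

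If $K$ does not have type~(R), then $C_G(M_Q)$ acts trivially on $\Delta_Q$. Indeed, let $xm$ centralize $M_Q$, with $x\in K$ and $m\in M$. Then $x$ induces an inner automorphism on $M_Q$, so the component of $m$ in $M_Q$ lies in $K$. Thus $xm$ fixes a point of $\Delta_Q$, and it commutes with the transitive group $M_Q$.

In each case we choose a block $I$ that is a union of parts of $\cP$ and also of $\cQ$. Put $\Omega_I=\prod_{Q\subseteq I}\Delta_Q$ and $D=H\cap M_I$, and let $Z$ be the group induced on $\Omega_I$ by the stabilizer $H_I$. If there are $s$ blocks, then $|G:H|=|M_I:D|^s$, while $|\widehat H:H|\le|Z:D|^s$ in Lemma~\ref{LemWreath}. So that lemma gives a reduction of pattern~(A) whenever
\begin{equation}\label{EqnGood}
\text{a table for $(Z,\Omega_I)$ is found in polynomial time, and }\ |Z:D|\le\tfrac23|M_I:D|.
\end{equation}
Up to interchanging $H$ and $K$, the cases are those in Table~\ref{TabCases}. The group $C$ is defined before Lemma~\ref{LemC}.

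\begin{table}[htbp]
\caption{The cases for $(H,K)$}\label{TabCases}
\begin{tabular}{|l|l|l|l|l|}
\hline
Row & $H$ & $K$ & Conditions & Lemma\\
\hline
1 & (P) & (P) & & \ref{LemP}\\
2 & (R) & any & & \ref{LemR}\\
3 & strips & strips & $\ell=\ell'=2$ & \ref{LemCycle}\\
4 & (D) & (P) or (D) & $\ell\ge\ell'$, $(\ell,\ell')\ne(2,2)$, $C\ne1$ & \ref{LemC}\\
5 & (D) & (P) & $C=1$ & \ref{LemDP}\\
6 & (D) & (D) & $\ell\ge\max\{3,\ell'\}$, $C=1$ & \ref{LemDD}\\
\hline
\end{tabular}
\end{table}

\begin{lemma}\label{LemP}
In Row~$1$, the instance splits or~\eqref{EqnGood} holds.
\end{lemma}

\begin{proof}
Take $I=\{1\}$. Let $A$, $X$ and $Y$ be the groups induced on $T_1$ by its normalizers in $G$, $H$ and $K$. Then $Z=X$ acts on the cosets of $Y$ in $A$. Apply Lemmas~\ref{LemAlt} and~\ref{LemClassical}. The conjugates of an enlargement generate a subgroup of $M$ that splits the instance. Otherwise we have a table, and $|Z:D|\le|\Out(T)|\le\frac23\mu(T)\le\frac23|T_1:D|$ by (S1).
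\end{proof}

\begin{lemma}\label{LemR}
In Row~$2$, the instance splits or~\eqref{EqnGood} holds.
\end{lemma}

\begin{proof}
Let $L/M$ be a minimal normal subgroup of $G/M$, and let $I\ni1$ be the union of an orbit of $L$ on $\cQ$. Let $Z^*$ be the group of automorphisms of $M_I$ induced by $H_I$, and let $J$ be the image of $L\cap H$ in it. Since $G/M$ permutes the factors faithfully, $J$ is nontrivial on $I$.

Let $J'$ be a minimal normal subgroup of $Z^*$. If $N_{J'}(T_1)$ centralizes $T_1$, then $C_{M_I}(J')$ is a product of strips. It is a proper nontrivial $H_I$-invariant subgroup, and its conjugates split the instance. Otherwise $N_{J'}(T_1)$ induces all inner automorphisms of $T_1$, and this cannot hold for two commuting subgroups.

Test some $J'\le J$ in this way, and then a minimal normal subgroup inside its centralizer if there is one. Unless the instance splits, $J'$ is nonabelian with trivial centralizer. As $J$ is a product of simple groups, $J=J'\cong S^u$ for some simple $S$. Hence $Z^*\le\Aut(S^u)$, and $Z^*$ is faithful on $I$.

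If $K$ does not have type~(R), then $Z=Z^*$. If it does, apply the same test to $K$. An element $h=xm$ of $H$ fixing $I$ pointwise, with $x\in K$ and $m\in M$, is then such that both $h$ and $x$ centralize $M_I$. So it is trivial on $\Omega_I$, and again $Z\cong Z^*$.

The group $J$ is transitive on the parts of $\cQ$ in $I$. By primitivity, the stabilizer in $J$ of such a part is transitive or trivial on it. So $J$ is faithful on each of its orbits in $I$, and these have length at least $\mu(S)^u$ by (S2). Also $|\Omega_I|\ge5^{|I|}$ and $D=1$.

Suppose first that we are not in the case where $J=\A_m$, with $m\ge9$, has orbits of length $m$. If $J=\A_m$ with $m\ge9$, its orbits then have length at least $\binom m2$. So (S1), (S2) and (S4), with $|Z|\le|\Aut(S)|^uu!$, give both $|Z|\le16^{|I|}$ and $|Z|=O(2^{|I|})$. The first bound gives the inequality in~\eqref{EqnGood}, since $|T|\ge60$. The second allows us to treat $\Omega_I$ directly.

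In the remaining case $Z\le\Sy_m$, $T=\A_{m-1}$ and $|I|\le2m$. The inequality in~\eqref{EqnGood} is clear. If $K$ has type~(D) or~(R), then $|\Omega_I|\ge|T|^{m/2}\ge|Z|^2$, and we treat $\Omega_I$ directly. If $K$ has type~(P), then $|\Delta_1|\ge m-1$, and
\[
r\ge|\Delta_1|^m/m!\ge|\Delta_1|\,\mathrm{e}^{m-2}m^{-3/2}.
\]
So $|\Delta_1|$ and $2^{|I|}$ are polynomial. Adjoin a new blank symbol to each $\Delta_i$. The enlarged product has at most $2^{|I|}r$ orbits under $Z$, so Lemma~\ref{LemBlank} gives a table in polynomial time.
\end{proof}

In the remaining rows, $I$ is a part of the join of $\cP$ and $\cQ$, and $Z$ is the group induced on $M_I$ by conjugation.

\begin{lemma}\label{LemCycle}
In Row~$3$, condition~\eqref{EqnGood} holds.
\end{lemma}

\begin{proof}
The points of $I$ are the edges of a cycle whose vertices are alternately parts of $\cP$ and of $\cQ$. An element of $Z$ fixing one edge fixes them all. Its image in $\Out(T_1)$ determines its image in every $\Out(T_i)$ with $i\in I$. If these images are trivial, it lies in $D$, which is self-normalizing in $M_I$. So
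\[
|Z:D|\le|I|\,|\Out(T)|\le\tfrac23|T|^{|I|/2}.
\]
Each $\Delta_Q$ is a copy of $T$. Using the strips of $D$ in turn, we can move all but one entry of a point of $\Omega_I$ to the identity. The stabilizer of those entries is a copy of $T$, acting on the last entry as in Lemma~\ref{LemTwisted}. This gives a table for $D$, and Lemma~\ref{LemRules}(c) gives one for $Z$.
\end{proof}

If $\cP\ne\cQ$, put $C=C_Z(D)$. If $\cP=\cQ$, consider instead
\[
E=\{(h,x)\in H\times K\mid hM=xM\},
\]
acting on $M$ by $m\mapsto h^{-1}mx$. Its orbits are the intersections of $M$ with the double cosets, and a table for $(E,M)$ gives one for the instance. In this case let $C$ be the centralizer of $D\times(K\cap M_I)$ in the group induced on $M_I$ by the stabilizer $E_I$.

\begin{lemma}\label{LemC}
In Row~$4$, there is a reduction of pattern~{\rm(B)}.
\end{lemma}

\begin{proof}
The group $C$ preserves each part of $\cP$ in $I$. An element of $C$ fixing $i$ acts trivially on $T_i$. So the normal subgroup $C$ moves some point of $I$, and by primitivity it is transitive on each part of $\cP$ in $I$. There are three possibilities.
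\begin{enumerate}[(i)]
\item $K$ has type~(P). Then $I\in\cP$, and $C$ is transitive on the $\ell$ sets $\Delta_i$ with $i\in I$.
\item $K$ has type~(D) and $\cP\ne\cQ$. By primitivity, a part of $\cP$ meets a part of $\cQ$ in at most one point. The parts of $\cQ$ meeting a given part of $\cP$ are permuted transitively by $C$, so they all meet the same parts of $\cP$. By connectedness, $I$ consists of $\ell$ parts of $\cQ$ and of $\ell'$ parts of $\cP$. So $C$ is transitive on the $\ell$ sets $\Delta_Q$, and $D$ projects isomorphically onto each $M_Q$.
\item $\cP=\cQ$ and $\ell\ge3$. Here we use $E$ and the $\ell$ sets $T_i$ with $i\in I$, and replace $D$ by $D\times(K\cap M_I)$.
\end{enumerate}
In each case, an element of $C$ that stabilizes one of the $\ell$ sets acts trivially on it. So $C$ identifies them canonically with a single set $\Delta$, on which $D$ is transitive. Since $C$ is normal, the hypothesis of Lemma~\ref{LemTwin} holds, with $\kappa$ the total number of copies of $\Delta$.

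In~(i) and~(ii) we have $a\ge(\kappa/2)\log|D|$ and $b=\kappa\log|\Delta|$. So the new sizes are at most $2w/\kappa^2$. In~(iii) we have $a=b\ge(2\kappa/3)\log|T|$ and $\kappa\ge3$. So the new sizes are at most $2(\log|T|)^2\le9w/(2\kappa^2)$. Both bounds are at most $w/\sqrt\kappa$.
\end{proof}

\begin{lemma}\label{LemDP}
In Row~$5$, there is a reduction of pattern~{\rm(B)}.
\end{lemma}

\begin{proof}
Here $D\le Z\le\Aut(D)$ with $D\cong T$. So $Z$ induces a solvable primitive group on $I$, and by (S4) the kernel has index at most $\ell^4$. We find a table for this kernel by applying Lemma~\ref{LemRules}(a) to the $\ell$ entries in turn. This calls for instances $(DF,F,(DF)_\delta)$ with $F\le\Aut(T)$ and $\delta\in\Delta_i$. They have at most $\ell^5r$ orbits in total, and size at most $\log|T|\cdot\log|\Delta_1|\le2w/k^2$.

Lemma~\ref{LemRules}(c) now gives a table for $(Z,\Omega_I)$, and we apply Lemma~\ref{LemWreath}. Since $|Z:D|\le|\Out(T)|\le|T|^{1/2}$, the resulting instances have size at most $w/2$. The two families satisfy pattern~(B) with $\kappa=k$ and $\kappa=4$.
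\end{proof}

\begin{lemma}\label{LemDD}
In Row~$6$, condition~\eqref{EqnGood} holds.
\end{lemma}

\begin{proof}
Let $D$ have $t$ strips, and put $\theta=\ell-1-\ell/\ell'$. Then $\theta\ge\ell/6$, $|\Omega_I|=|D||T|^{t\theta}$ and $|M_I:D|\ge|T|^{t\theta+t}$. We claim that
\begin{equation}\label{EqnSmall}
|Z:D|\le t\,|T|^{0.9t\theta}.
\end{equation}
If $\cP=\cQ$, then $t=1$ and $\theta\ge1$. Since $C=1$, we have $|Z:D|\le|\Out(T)|^2\le|T|^{0.9}$.

If $\cP\ne\cQ$, then $Z$ is faithful on $D$. Join two strips of $D$ when their supports meet a common part of $\cQ$. This gives a connected $Z$-invariant graph of valency at most $\ell(\ell'-1)$. Following a spanning tree, we see that $Z$ induces at most $t(\ell(\ell'-1))^t$ permutations of the strips. Hence
\[
|Z:D|\le t\big(\ell(\ell'-1)|\Out(T)|\big)^t.
\]
For $\ell\ge3$ and $2\le\ell'\le\ell$ we have $\ell(\ell'-1)/3\le60^{0.9\theta-0.45}$, with equality at $(\ell,\ell')=(3,2)$. Together with (S1), this proves~\eqref{EqnSmall}.

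The inequality in~\eqref{EqnGood} follows. Moreover $r\ge|\Omega_I|/|Z|\ge|T|^{|I|/60}/t$. So $|\Omega_I|\le(tr)^{60}$, and we treat $\Omega_I$ directly.
\end{proof}

Every nontrivial instance is therefore solved in polynomial time or reduced by pattern~(A) or~(B). The sizes are at most $(n\log n)^2$, and it remains to bound the degrees.

After a split we stay inside the same permutation group. In Lemmas~\ref{LemP}--\ref{LemDD}, each new ambient group embeds in $\Aut(T^{2k})$, where $k\le a\le w$. Its simple sections are sections of $G$. By induction, every simple group $T$ that occurs is a section of the original $\Sy_n$, so $\mu(T)\le n$. Hence each new ambient group is represented on $2k\mu(T)^{O(1)}\le n^{O(1)}$ points, whatever the depth of the recursion. Lemma~\ref{LemCost} now proves Theorem~\ref{ThmMain}.\qed

\end{document}
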